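\documentclass[final]{siamltex}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}

\def\SI{\mathcal{I}}
\def\PP{\mathbb{P}}
\def\KK{\mathcal{K}}
\newtheorem{rmk}{Remark}

\title{Stability of the ADER discontinuous Galerkin method for the advection equation in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The von Neumann stability of the upwind ADER discontinuous Galerkin method is decided for every polynomial degree $N$. If $N\ge4$ and $N\equiv0,1 \pmod 4$, the method is unstable at every positive Courant number. In all other degrees it is stable at small Courant numbers, but the limit decays like $((c+o(1))/N)^N$, with $c=e\pi/4$ for $N\equiv2$ and $c=e\pi/2$ for $N\equiv3 \pmod 4$. The proofs treat one time step as a discrete tau method, whose characteristic polynomials come from a terminating Neumann series and obey an energy identity. The identity also suggests a remedy. Changing one vector of coefficients gives a method of the same order and cost that is energy stable, in every degree, up to Courant number $1/(N+1)$. This range is optimal to within a factor $2+o(1)$ among all such changes.
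\end{abstract}

\begin{keywords}
ADER schemes, discontinuous Galerkin methods, CFL condition, stable polynomials, Radau polynomials, Hahn polynomials
\end{keywords}

\begin{AMS}
65M12, 65M60, 65M70, 26C10, 33C45
\end{AMS}

\section{Introduction}

The ADER discontinuous Galerkin (ADER-DG) method \cite{DM,DBTM} reaches arbitrarily high order in space and time with a single exchange of fluxes per time step. It is widely used for wave propagation and conservation laws. Its time step is chosen from the stability limit for the model problem
\begin{equation}\label{adv}
u_t+u_x=0
\end{equation}
on a uniform mesh. That limit has been computed numerically, one degree at a time. The aim of this paper is to decide, for every degree, whether a positive limit exists, and to find how it depends on the degree.

Let $h$ be the cell width and $\nu h$ the time step, so that $\nu$ is the Courant number. Measure $x$ and $t$ in units of $h$ and identify each cell with $[0,1]$. The solution in cell $j$ is a polynomial $u_j$ in the space $\PP_N$ of polynomials of degree at most $N$. Throughout,
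\[
n=N+1,\qquad m=\lfloor N/2\rfloor .
\]
The \textit{predictor} solves (\ref{adv}) in each cell without regard to its neighbors. The Cauchy--Kovalevskaya procedure and the local space-time Galerkin procedure both give $u_j(x-t)$. The \textit{corrector} defines the new polynomial $u_j^+$ by the weak form with the upwind flux,
\begin{multline}\label{weak}
\int_0^1(u_j^+-u_j)v\,dx\\
=\int_0^\nu\Big(\int_0^1u_j(x-t)v'(x)\,dx-u_j(1-t)v(1)+u_{j-1}(1-t)v(0)\Big)dt
\end{multline}
for all $v\in\PP_N$. Let $P_k$ be the Legendre polynomials. The Radau polynomial
\begin{equation}\label{radau}
g(x)=\tfrac12\big(P_n(1-2x)+P_{n-1}(1-2x)\big)
\end{equation}
has $g(0)=1$ and $g(1)=0$, and it is orthogonal to $\PP_{N-1}$ on $[0,1]$. Hence $-\int_0^1g'v\,dx=v(0)$ for $v\in\PP_N$, and integration by parts turns (\ref{weak}) into
\begin{equation}\label{scheme}
u_j^+(x)=u_j(x-\nu)-g'(x)\int_0^\nu\big(u_{j-1}(1-t)-u_j(-t)\big)\,dt .
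\end{equation}
As in flux reconstruction \cite{Huynh,BKC}, we may use in (\ref{scheme}) any real polynomial $g$ of exact degree $n$ with $g(0)=1$ and $g(1)=0$. We call it a \textit{correction polynomial}. Each choice gives a conservative scheme, and (\ref{radau}) gives ADER-DG.

The customary limits for $N=1,2,3,4$ are $0.33$, $0.17$, $0.10$ and $0.069$ \cite{DBTM}; see \cite{QDS,BKC} for closely related Lax--Wendroff schemes. Spectral radii slightly above one have been seen in computations of this kind, which are therefore run with a tolerance \cite{GR}. Two recent preprints recompute the tables \cite{BTG,Popov}. The second associates the limit with an eigenvalue passing through $-1$ and finds a decay like $N^{-2}$. Energy proofs are available for Lax--Wendroff DG schemes of orders two and three \cite{SS}. Runge--Kutta DG schemes have been analyzed in general order, with results that depend on the order modulo four \cite{XZSW}, but (\ref{scheme}) is not a Runge--Kutta discretization of the semidiscrete DG method. We know of no proof that decides the stability of (\ref{weak}) in general degree.

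We show that the computed limits are not limits of stability in high degree. In degrees $4,5,8,9,12,13,\ldots$ no stable Courant number exists. In degrees $6,7,10,11,\ldots$ one does, but it decays faster than exponentially in $N$. The unstable modes are well resolved waves whose eigenvalues are close to $+1$, and they grow slowly.

The method of proof comes from the study of the Jacobi tau spectrum by Charalambides and Waleffe \cite{CW}, which builds on Gottlieb and Lustman \cite{GL}. There the discrete eigenfunction is written as a terminating Neumann series applied to the residual. The characteristic polynomial is a boundary value of that series, and its zeros are located by an energy identity and by separating even and odd parts. We do the same with a shift in place of the derivative, the role of the residual being played by $g$. The integral in the energy identity then becomes a sum with spacing $\nu$. The Radau polynomial is orthogonal for the integral but not for the sum, and this causes the instability.

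Section \ref{char} derives the characteristic polynomials. Section \ref{zeros} proves the energy identity and the results on ADER-DG, Theorems \ref{thmU} and \ref{thmS}. Section \ref{fix} constructs a stable correction polynomial and bounds what any correction can achieve. Three technical lemmas are proved in appendix \ref{proofs}, and the required properties of orthogonal polynomials are listed in appendix \ref{polys}.

\section{Characteristic polynomials}\label{char}

\subsection{The amplification matrix}

Write $D=d/dx$, $Sf(x)=f(x-\nu)$, $\nabla=I-S$ and $\ell_af=\int_{a-\nu}^af\,dx$. On a Fourier mode $u_{j-1}=\kappa u_j$, $|\kappa|=1$, the scheme (\ref{scheme}) acts as the operator
\[
A(\kappa)u=Su-(\kappa\,\ell_1u-\ell_0u)\,g'
\]
on $\PP_N$.

\begin{definition}
The scheme is stable at $\nu$ if all eigenvalues of $A(\kappa)$ have modulus at most one for every $|\kappa|=1$. Otherwise it is unstable at $\nu$.
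\end{definition}

Instability implies exponential growth of the $L^2$ norms of the powers of the scheme. At a fixed unstable $\nu$ the scheme therefore fails to converge for some $L^2$ data as $h\to0$.

For $\omega\ne1$, let $W$ be the polynomial solution of
\begin{equation}\label{Weq}
W(x)-\omega W(x-\nu)=g(x).
\end{equation}
Since $I-\omega S=(1-\omega)I+\omega\nabla$ and $\nabla$ lowers degrees, the Neumann series for $W$ terminates. It shows that
\begin{equation}\label{Hdef}
H_a(\omega):=(1-\omega)^{n+1}W(a)=\sum_{k=0}^n(-\omega)^k(1-\omega)^{n-k}\,\nabla^kg(a),\qquad a=0,1,
\end{equation}
are polynomials in $\omega$. They satisfy
\begin{equation}\label{Hval}
H_0(0)=1,\qquad H_1(0)=0,\qquad H_0(1)=H_1(1)=(-1)^n\nabla^ng\ne0 .
\end{equation}

\begin{lemma}\label{lemdet}
For every correction polynomial, $\det(I-\omega A(\kappa))=H_0(\omega)-\kappa H_1(\omega)$.
\end{lemma}

\begin{proof}
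The operator $I-\omega A(\kappa)$ is a rank one perturbation of $I-\omega S$. The latter has determinant $(1-\omega)^n$ and maps $W'$ to $g'$. Hence
\[
\det(I-\omega A(\kappa))=(1-\omega)^n\big(1+\omega(\kappa\ell_1-\ell_0)W'\big).
\]
By (\ref{Weq}), $\omega\ell_aW'=\omega W(a)-\omega W(a-\nu)=g(a)-(1-\omega)W(a)$. The last factor of the determinant is therefore $(1-\omega)(W(0)-\kappa W(1))$.
\end{proof}

\subsection{A stability criterion}

\begin{lemma}\label{lemcrit}
The scheme is stable if and only if $H_0$ has no zero in $|\omega|<1$ and $|H_1|\le|H_0|$ on $|\omega|=1$. In that case $R=H_1/H_0$ maps the open unit disk into itself.
\end{lemma}

\begin{proof}
By Lemma \ref{lemdet}, instability means that $|H_0(\omega)|=|H_1(\omega)|$ at some point of the open disk. By (\ref{Hval}) and continuity, stability is thus equivalent to $|H_1|<|H_0|$ in the open disk. This implies both conditions. Conversely, under these conditions the rational function $R$ has no pole in the closed disk, and $|R|\le1$ on the circle. Since $R(0)=0$, the maximum principle gives $|R|<1$ inside.
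\end{proof}

For ADER-DG, $R(e^{\nu z})$ tends as $\nu\to0$ to the subdiagonal Pad\'e approximant of $e^z$, which is known to govern the semidiscrete DG method \cite{KQ}.

\section{Zeros of the characteristic polynomials}\label{zeros}

\subsection{A discrete energy identity}

For a polynomial $f$, write $[f]=f(1)-f(0)$. Define a linear functional $\SI$ on polynomials by
\begin{equation}\label{Idef}
\SI(\nabla f)=\nu[f].
\end{equation}
This is well defined, because $\nabla$ is onto and its kernel consists of the constants. If $1/\nu$ is an integer, then $\SI f$ is the Riemann sum $\nu\sum_{i=1}^{1/\nu}f(i\nu)$. For every $\nu$, the Euler--Maclaurin formula gives the finite expansion
\begin{equation}\label{EM}
\SI f=\int_0^1f\,dx+\frac\nu2\sum_{r\ge0}c_r\nu^r[f^{(r)}].
\end{equation}
Here $c_0=1$, $c_r=0$ for even $r\ge2$, and $c_r=2B_{r+1}/(r+1)!$ for odd $r$, with $B_k$ the Bernoulli numbers. In particular
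\begin{equation}\label{cr}
c_1=\tfrac16,\qquad c_3=-\tfrac1{360},\qquad |c_r|\le\tfrac16(2\pi)^{1-r}.
\end{equation}
Introduce the centered differences $D_1=(S^{-1}-S)/(2\nu)$ and $D_2=(S^{-1}-2I+S)/\nu^2$, and set
\begin{equation}\label{ek}
q_k=D_2^kD_1g,\qquad e_k=\frac2\nu\,\SI(gq_k).
\end{equation}
The polynomial $q_k$ has degree $N-2k$ for $k\le m$ and vanishes for $k>m$.

\begin{theorem}\label{thmE}
Let $g$ be any correction polynomial. If $|\omega|=1$, $\omega\ne1$ and $s=\nu^2/|1-\omega|^2$, then
\begin{equation}\label{E}
|H_0(\omega)|^2-|H_1(\omega)|^2=|1-\omega|^{2n}E(s),\qquad
E(s):=g(\nu)-\nu\sum_{k=1}^m(-s)^ke_k .
\end{equation}
In particular, stability requires $E(s)\ge0$ for all $s\ge\nu^2/4$.
\end{theorem}

\begin{proof}
By (\ref{Weq}), $|W(x-\nu)|=|W(x)-g(x)|$ for real $x$. Hence $\nabla|W|^2=g\,(2\Re W-g)$. With $\sigma=|1-\omega|^2$,
\begin{align*}
2\Re W-g&=\big((I-\omega S)^{-1}+(I-\bar\omega S)^{-1}-I\big)g\\
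&=2\nu(\sigma I+\nu^2D_2)^{-1}D_1g=\frac{2\nu}{\sigma}\sum_{k=0}^m(-s)^kq_k .
\end{align*}
Applying $\SI$ and using (\ref{Idef}) gives
\[
|W(0)|^2-|W(1)|^2=-\frac2\sigma\sum_{k=0}^m(-s)^k\,\SI(gq_k).
\]
For $k=0$ we have $2\nu gq_0=\nabla\big(g(x)g(x+\nu)\big)$, so $2\,\SI(gq_0)=-g(\nu)$. Multiplication by $\sigma^{n+1}$ gives (\ref{E}). The last assertion follows from Lemma \ref{lemcrit}.
\end{proof}

\subsection{Estimates for the Radau polynomial}

In the rest of this section $g$ is the polynomial (\ref{radau}). Put
\[
\gamma_j=(-1)^jg^{(j)}(0)=\frac1{j!}\prod_{i=0}^{j-1}(n^2-i^2).
\]
For $k\ge1$, orthogonality removes the integral in (\ref{EM}), and
\begin{equation}\label{ekEM}
e_k=\sum_{r\ge0}c_r\nu^r[(gq_k)^{(r)}].
\end{equation}
Thus $e_k\to\gamma_{2k+1}$ as $\nu\to0$ with $n$ fixed. To treat all Courant numbers we need three lemmas, which are proved in appendix \ref{proofs}.

\begin{lemma}\label{lemA}
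If ADER-DG is stable at $\nu$, then $\nu n^2<4$.
\end{lemma}

\begin{lemma}\label{lemB}
If $n\ge5$ and $\nu n^2<4$, then $e_m\ge\gamma_{2m+1}/10$.
\end{lemma}

\begin{lemma}\label{lemC}
Let $n\ge5$ and $\nu n^2<4$. There is an absolute constant $C$ such that $|e_{m-l}|\le C\gamma_{2m+1}/(2l)!$ for $0\le l<m$. As $n\to\infty$, the polynomial
\[
B(y):=\sum_{l=0}^{m-1}(-1)^l\,\frac{e_{m-l}}{e_m}\,y^{2l}
\]
tends to $\cos(y/2)$ for odd $n$ and to $(2/y)\sin(y/2)$ for even $n$. The convergence is uniform for $y$ in bounded sets and for $0<\nu<4/n^2$.
\end{lemma}

We also use the following result of \cite[\S3.2]{CW}, in the Legendre case: for $n\ge3$ and $A\ge0$, all zeros of $\sum_j\mu^jD^j(P_n+AP_{n-1})(1)$ lie in the open left half-plane. Taking $A=1$ shows that
\begin{equation}\label{Phi}
\Phi(\mu)=\sum_{j=0}^n\gamma_j\mu^j
\end{equation}
has all its zeros in the open left half-plane. For $n=1,2$ this is checked directly, since $\Phi$ is $1+\mu$ or $1+4\mu+6\mu^2$.

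\begin{lemma}\label{lemsuff}
Suppose that $E>0$ on $[\nu^2/4,\infty)$ for every $\nu\in(0,\nu_0]$. Then ADER-DG is stable at every $\nu\in(0,\nu_0]$.
\end{lemma}

\begin{proof}
By (\ref{E}) and (\ref{Hval}), $|H_1|\le|H_0|$ and $H_0\ne0$ on the unit circle. The number of zeros of $H_0$ in the disk is therefore independent of $\nu\in(0,\nu_0]$. By Lemma \ref{lemcrit} it suffices to show that this number is zero for small $\nu$. Substituting $1/\omega=1-\nu z$ in (\ref{Hdef}) gives
\[
H_0(\omega)=(-\nu\omega)^n\sum_{k=0}^nz^{n-k}\,\nu^{-k}\nabla^kg(0).
\]
The sum is monic in $z$ and tends to $z^n\Phi(-1/z)$ as $\nu\to0$. Its zeros therefore converge to points with $\Re z>0$. For small $\nu$ they satisfy $|1-\nu z|<1$, so none of them corresponds to a point of the disk.
\end{proof}

\subsection{Stability of ADER-DG}

\begin{theorem}\label{thmU}
If $N\ge4$ and $N\equiv0$ or $1\pmod4$, then ADER-DG of degree $N$ is unstable at every $\nu>0$.
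\end{theorem}

\begin{proof}
By Lemma \ref{lemA} we may assume $\nu n^2<4$. Here $m$ is even and $m\ge2$, so the leading term of $E$ is $-\nu e_ms^m$. It is negative by Lemma \ref{lemB}. Thus $E(s)<0$ for large $s$, and Theorem \ref{thmE} gives instability.
\end{proof}

For the other degrees, let $\nu_N^+$ be the supremum of the stable Courant numbers. Let $\nu_N^-$ be the supremum of those $\nu_0$ for which the method is stable on all of $(0,\nu_0]$.

\begin{theorem}\label{thmS}
If $N\le1$, or if $N\equiv2$ or $3\pmod4$, then $\nu_N^->0$. For either choice of sign,
\begin{equation}\label{limit}
\lim_{N\to\infty}N\,(\nu_N^\pm)^{1/N}=
\begin{cases}e\pi/4,&N\equiv2\pmod4,\\ e\pi/2,&N\equiv3\pmod4.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
For $N\le1$ we have $E=g(\nu)$, which is positive for small $\nu$. Otherwise $m$ is odd. Fix $N$ and let $\nu\to0$. The coefficients of $-\sum_{k\ge1}(-s)^ke_k$ converge, and the leading one tends to $\gamma_{2m+1}>0$. This polynomial is thus bounded below on $[0,\infty)$, uniformly for small $\nu$. Since $g(\nu)\to1$, Lemma \ref{lemsuff} gives $\nu_N^->0$.

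Now let $N$ be large. By Lemma \ref{lemA} only $\nu<4/n^2$ matters, and there
\begin{equation}\label{EB}
E(y^{-2})=g(\nu)+\nu e_m\,y^{-2m}B(y).
\end{equation}
Let $y_*$ be the first positive zero of the limit of $B$. Then $y_*=\pi$ for $N\equiv2$ and $y_*=2\pi$ for $N\equiv3\pmod4$. The constants below do not depend on $N$ or $\nu$.

Fix $y_1\in(y_*,y_*+1)$. By Lemma \ref{lemC}, $B(y_1)$ is bounded above by a negative constant for large $N$. Also $y_1^{-2}\ge\nu^2/4$, and $|g(\nu)|\le e^4$ by (\ref{gder}). Stability requires $E(y_1^{-2})\ge0$. So (\ref{EB}) and Lemma \ref{lemB} give
\begin{equation}\label{upper}
\nu_N^+\le C_1\,y_1^{2m}/\gamma_{2m+1}.
\end{equation}

Next fix $y_0\in(0,y_*)$ and let $\nu\le c\,y_0^{2m}/\gamma_{2m+1}$, with $c>0$ small. Then $\nu n^2\to0$, so $g(\nu)\ge1/2$ for large $N$. For $y\le y_0$ we have $B(y)>0$, and (\ref{EB}) is positive. For $y\ge y_0$, Lemma \ref{lemC} gives
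\[
\nu\sum_{k=1}^m|e_k|\,y^{-2k}\le C\nu\,\gamma_{2m+1}\,y_0^{-2m}\cosh y_0\le Cc\cosh y_0<\tfrac12 .
\]
Hence $E>0$ on $(0,\infty)$, and Lemma \ref{lemsuff} yields
\begin{equation}\label{lower}
\nu_N^-\ge c\,y_0^{2m}/\gamma_{2m+1}.
\end{equation}

Finally, $\gamma_n/2\le\gamma_{2m+1}\le\gamma_n=(2n-1)!/(n-1)!$, so Stirling's formula gives $\gamma_{2m+1}^{1/N}\sim4N/e$. Take $N$th roots in (\ref{upper}) and (\ref{lower}), and let $y_0$ and $y_1$ tend to $y_*$.
\end{proof}

\begin{rmk}
Formula (\ref{E}) reproduces the customary limits in low degree. For $N=1$ it gives $E=(1-\nu)(1-3\nu)$. For $N=2$ and $N=3$ it gives $E=g(\nu)+\nu e_1s$, with $e_1=60(1-\nu)$ and $e_1=480-1180\nu+700\nu^3$ respectively. Then $E(\nu^2/4)$ first vanishes at $\nu\approx0.171$ and $\nu\approx0.104$. For $N=4$ one finds $e_2=15120\,(1-\frac{10}3\nu+\frac73\nu^3)$. The eigenvalue $\Lambda$ near $1$ for $\kappa=e^{-i\theta}$ then satisfies
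\[
|\Lambda|=1+\frac{\nu^2}{30240}\Big(1-\frac{10}3\nu+\frac73\nu^3\Big)\theta^6+o(\theta^6),\qquad\theta\to0 .
\]
Growth of this size easily falls below a numerical tolerance.
\end{rmk}

\begin{rmk}
To first order in $\nu$, $E(s)=1-\nu\sum_{k=0}^m(-s)^k\gamma_{2k+1}$. The sum comes from the odd part of the stable polynomial (\ref{Phi}). By the Hermite--Biehler theorem it has $m$ simple positive zeros, and Theorem \ref{thmS} reflects its size between the largest two. Solving $\min_sE=0$ to this order suggests limits of about $6\cdot10^{-4}$ for $N=6$ and $4\cdot10^{-3}$ for $N=7$. These two figures are estimates only.
\end{rmk}

\begin{rmk}
The instability carries over to one-dimensional linear hyperbolic systems with the Godunov flux, which decouple into characteristic fields. It also carries over to advection on periodic Cartesian meshes in several dimensions, since data that depend on one coordinate evolve by (\ref{scheme}).
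\end{rmk}

\section{A stable correction}\label{fix}

\subsection{Discrete orthogonality}

By (\ref{ek}), the terms $e_1,\ldots,e_m$ disappear if $g$ is orthogonal to $\PP_{N-1}$ for $\SI$ in place of the integral. We now construct such a polynomial. Let $L_k$ be the discrete Legendre polynomials of appendix \ref{polys}, and put
\begin{equation}\label{kernel}
\KK(x)=\sum_{k=0}^N\frac{(2k+1)\,L_k(x)}{\prod_{i=1}^k(1+i\nu)} .
\end{equation}
By (\ref{Lorth}), $\SI(\KK v)=v(\nu)$ for all $v\in\PP_N$. Define $g_\nu$ by
\begin{equation}\label{gnu}
\nabla g_\nu=-\nu\KK,\qquad g_\nu(0)=1 .
\end{equation}
It has degree $n$, and (\ref{Idef}) gives $[g_\nu]=-\SI\KK=-1$. So it is a correction polynomial. Applying $\SI$ to
\[
\nabla(g_\nu\,S^{-1}v)=g_\nu\,(S^{-1}v-v)+v\,\nabla g_\nu,\qquad v\in\PP_N,
\]
gives $\SI\big(g_\nu(S^{-1}v-v)\big)=0$, which is the desired orthogonality. As $\nu\to0$, $g_\nu$ tends to the Radau polynomial. For $N=1$, for instance, $g_\nu(x)=(1-x)\big(1-3x/(1+\nu)\big)$.

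For $u\in\PP_N$ define the moving average $\bar u(x)=\nu^{-1}\int_{x-\nu}^xu$, and for real $u$ set $\|u\|_\nu^2=\SI(\bar u^2)$. The map $u\mapsto\bar u$ is a bijection of $\PP_N$. By (\ref{Lorth}), $\|\cdot\|_\nu$ is therefore a norm when $N\nu<1$. It depends continuously on $\nu\in[0,1/n]$ and reduces to the $L^2(0,1)$ norm at $\nu=0$. For fixed $N$ the two norms are thus equivalent, uniformly on that interval.

\begin{theorem}\label{thmfix}
Let $N\ge0$ and $0<\nu\le1/(N+1)$. The scheme (\ref{scheme}) with $g=g_\nu$ satisfies, for periodic or square summable data,
\begin{equation}\label{decay}
\sum_j\|u_j^+\|_\nu^2=\sum_j\|u_j\|_\nu^2-\nu\,G_n\sum_j\big(\bar u_{j-1}(1)-\bar u_j(0)\big)^2,
\end{equation}
where
\[
G_n=\frac{\prod_{i=1}^n(1-i\nu)}{\prod_{i=1}^{n-1}(1+i\nu)}\ge0 .
\]
In particular it is stable, and its powers are bounded in $L^2$ uniformly in $\nu$ and $h$.
\end{theorem}

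\begin{proof}
Put $d_j=\bar u_{j-1}(1)-\bar u_j(0)$. The integral in (\ref{scheme}) equals $\nu d_j$, and the moving average of $g_\nu'$ is $-\KK$. Hence $\bar u_j^+=S\bar u_j+\nu d_j\KK$. By (\ref{Idef}) and the reproducing property of $\KK$,
\begin{align*}
\|u_j^+\|_\nu^2&=\|u_j\|_\nu^2+\nu\big(\bar u_j(0)^2-\bar u_j(1)^2\big)+2\nu d_j\bar u_j(0)+\nu^2d_j^2\,\KK(\nu)\\
&=\|u_j\|_\nu^2+\nu\big(\bar u_{j-1}(1)^2-\bar u_j(1)^2\big)-\nu\big(1-\nu\KK(\nu)\big)d_j^2 .
\end{align*}
The middle term cancels on summing over $j$. With $G_0=1$ we have
\[
G_k-G_{k+1}=(2k+1)\,\nu\prod_{i=1}^k\frac{1-i\nu}{1+i\nu}.
\]
So (\ref{kernel}) and (\ref{Lorth}) give $\nu\KK(\nu)=1-G_n$.
\end{proof}

\begin{rmk}
The modified scheme still has order $N+1$. Choose a polynomial $\rho$ of degree $n$ with $\nabla\rho=-g_\nu'$. Then $\ell_1\rho-\ell_0\rho=\int_0^1\nabla\rho\,dx=1$, so formula (\ref{scheme}) fixes the function that equals $\rho$ in every cell. It also translates global polynomials exactly. Given a smooth solution, take its Taylor polynomial of degree $n$ in each cell and subtract the multiple of $\rho$ that removes the leading term. The result lies in $\PP_N$ and is within $O(h^{N+1})$ of the solution. It satisfies the scheme with a defect $O(h^{N+2})$. By Theorem \ref{thmfix}, the error at fixed $\nu$ and bounded time is $O(h^{N+1})$.
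\end{rmk}

\begin{rmk}
Only the vector of coefficients of $g'$ has changed; the predictor and the flux are those of ADER-DG. Altering this vector to relax the time step was proposed for Runge--Kutta DG schemes in \cite{CKQ}, and fixed correction polynomials are compared for one-step schemes in \cite{BKC}. When $1/\nu$ is an integer, our scheme shifts the averages over $1/\nu$ subcells by one place and fits a polynomial by least squares. It is then a discrete form of van Leer's exact shift followed by projection \cite{vL}. Van Leer's scheme is stable up to $\nu=1$, but it passes $N+1$ numbers across each interface, whereas (\ref{scheme}) passes one.
\end{rmk}

\subsection{A barrier for all corrections}

The next bound is in the spirit of the accuracy barriers of Iserles and Strang \cite{IS}. It shows that no family of corrections is stable on an interval $(0,\nu_0]$ with $\nu_0>1/\lfloor N/2\rfloor$.

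\begin{theorem}\label{thmbar}
Let $N\ge2$. If (\ref{scheme}) is stable at $\nu$ for some correction polynomial, then $\nu<1/m$ or $1/\nu$ is an integer.
\end{theorem}

\begin{proof}
Put $\omega=e^{\nu z}$, so that $\omega S=e^{-\nu(D-z)}$. The function $t/(1-e^{-t})$ is analytic at $0$ and $D$ is nilpotent on $\PP_n$. So (\ref{Weq}) shows that $(D-z)W$ stays bounded as $z\to0$. Hence $W(1)-e^zW(0)=O(1)$, and (\ref{Hdef}) and (\ref{Hval}) give
\[
R(e^{\nu z})=e^z+O(z^{n+1}).
\]
By Lemma \ref{lemcrit} and Pick's theorem, the kernel
\[
k(z,w)=\frac{1-R(e^{\nu z})\,\overline{R(e^{\nu w})}}{1-e^{\nu(z+\bar w)}}
\]
is positive semidefinite for $\Re z,\Re w<0$. So is the matrix $(\partial_z^i\partial_{\bar w}^jk)_{i,j=0}^m$ at $z=w=-\varepsilon$.

Let $k_0(t)=(1-e^t)/(1-e^{\nu t})$. When $z$ and $w$ are within $\varepsilon/2$ of $-\varepsilon$, we have $k(z,w)-k_0(z+\bar w)=O(\varepsilon^n)$. Since $i+j\le2m<n$, Cauchy's estimates show that the matrix tends to $(k_0^{(i+j)}(0))_{i,j=0}^m$ as $\varepsilon\to0$.

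Applying (\ref{Idef}) to the Taylor coefficients in $t$ of $e^{tx}$ gives $\nu k_0^{(r)}(0)=\SI\big((x-\nu)^r\big)$. Therefore $\SI(v^2)\ge0$ for all real $v\in\PP_m$. By (\ref{Lorth}), $\prod_{i=1}^p(1-i^2\nu^2)\ge0$ for every $p\le m$. If $1/\nu$ is not an integer and $\nu\ge1/m$, this fails for the least $p$ with $p\nu>1$.
\end{proof}

\section{Conclusions}

Upwind ADER-DG of degree $N$ has a stable Courant number for the advection equation if and only if $N\le1$ or $N\equiv2,3\pmod4$. When it has one, the limit obeys (\ref{limit}), so no restriction of the form $\nu\le cN^{-p}$ ensures stability for all large such $N$. The cause is that the Radau polynomial is orthogonal for an integral, while the time step calls for a sum. Restoring orthogonality gives energy stability up to $\nu=1/(N+1)$ in every degree, and Theorem \ref{thmbar} leaves room for an improvement by a factor of at most $2+o(1)$.

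All results concern constant coefficients and uniform meshes. The polynomial $g_\nu$ depends on the Courant number, so for a system it has to be applied to each characteristic field separately. We make no claim about the modified scheme for nonlinear problems or in several dimensions.

\appendix

\section{Proofs of Lemmas \ref{lemA}, \ref{lemB} and \ref{lemC}}\label{proofs}

\begin{proof}{(Lemma \ref{lemA})}
By Lemma \ref{lemcrit}, stability gives $H_0(\omega)=\prod_{i=1}^n(1-\Lambda_i\omega)$ with $|\Lambda_i|\le1$. Iterating (\ref{Weq}) shows that, for $|\omega|<1$,
\[
\frac{H_0(\omega)}{(1-\omega)^{n+1}}=\sum_{j\ge0}a_j\omega^j,\qquad a_j=g(-j\nu).
\]
Compare the coefficients of $\omega^2$ in the logarithms of both sides. This gives $2a_2-a_1^2=n+1-\sum_i\Lambda_i^2\ge1$, so $a_2/a_1^2>1/2$.

Let $0<t_1<\cdots<t_n$ be the zeros of $g$, and put $\xi_i=\nu/t_i$. Then
\[
\frac{a_2}{a_1^2}=\prod_{i=1}^n\frac{1+2\xi_i}{(1+\xi_i)^2}\le\frac{1+2\xi_1}{(1+\xi_1)^2}.
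\]
The elementary symmetric functions of the $1/t_i$ are $\gamma_j/j!$. Newton's identities give $\sum t_i^{-2}=n^2(n^2+1)/2$ and $\sum t_i^{-3}=n^2(n^4+n^2+1)/3$. Hence
\[
\frac1{t_1}\ge\frac{\sum t_i^{-3}}{\sum t_i^{-2}}>\frac23n^2 .
\]
If $\nu n^2\ge4$, then $\xi_1>8/3$. The function $(1+2\xi)/(1+\xi)^2$ decreases for $\xi>0$, so $a_2/a_1^2<57/121<1/2$. This is a contradiction.
\end{proof}

\bigskip

The other two proofs use the operator identity
\begin{equation}\label{psi}
D_2^kD_1=D^{2k+1}\psi_k(\nu D),\qquad
\psi_k(t)=\Big(\frac{\sinh(t/2)}{t/2}\Big)^{2k}\frac{\sinh t}{t}.
\end{equation}
The function $\psi_k$ is even, has nonnegative Taylor coefficients, and satisfies $\psi_k(0)=1$ and $\psi_k(t)\le e^{(k+2)t^2/12}$ for real $t$.

\bigskip

\begin{proof}{(Lemma \ref{lemB})}
Since $g^{(2m+1)}$ has degree at most one, (\ref{psi}) gives
\[
q_m=g^{(2m+1)}=-\gamma_{2m+1}(1-\lambda x).
\]
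Here $\lambda=0$ for odd $n$, and $\lambda=\gamma_n/\gamma_{n-1}=2-1/n$ for even $n$. With $f=(1-\lambda x)g$, formulas (\ref{ekEM}) and (\ref{cr}) read
\begin{equation}\label{top}
\frac{e_m}{\gamma_{2m+1}}=1-\frac\nu6[f']+\frac{\nu^3}{360}[f''']-\sum_{r\ge5}c_r\nu^r[f^{(r)}].
\end{equation}
By (\ref{gder}) and $|1-\lambda|\le1$,
\[
f^{(r)}(0)=(-1)^r(\gamma_r+r\lambda\gamma_{r-1}),\qquad |f^{(r)}(1)|\le|f^{(r)}(0)| .
\]
In particular $[f''']\ge0$. Also $|f'(1)|\le n$, so $[f']\le n^2+n+2\le\frac{32}{25}n^2$. The term $\nu[f']/6$ is therefore less than $0.86$.

Next, $\gamma_r+2r\gamma_{r-1}\le3n^{2r}/r!$. This follows from $\gamma_j\le n^{2j}/j!$ for $r\le n$. For $r=n+1$ use also $\gamma_{n+1}=0$ and $2(n+1)^2\le3n^2$. For larger $r$ the left side vanishes. By (\ref{cr}), the last sum in (\ref{top}) has modulus at most
\[
\sum_{r\ge5}\frac16(2\pi)^{1-r}\,\frac{6\cdot4^r}{r!}=2\pi\sum_{r\ge5}\frac{(2/\pi)^r}{r!}<0.01 .
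\]
So (\ref{top}) exceeds $0.13$.
\end{proof}

\bigskip

\begin{proof}{(Lemma \ref{lemC})}
Let $1\le k\le m$, $j=2k+1$ and $\lambda=\gamma_{j+1}/\gamma_j=(n^2-j^2)/(j+1)$. These ratios decrease with $j$, so $\gamma_{j+i}\le\lambda^i\gamma_j$. Moreover $\nu\lambda\le2/(k+1)\le1$, whence $\psi_k(\nu\lambda)\le e^{(k+2)/(3(k+1)^2)}\le2$. By (\ref{psi}) and (\ref{gder}),
\begin{equation}\label{qbound}
\gamma_j\le-q_k(0)\le\psi_k(\nu\lambda)\gamma_j,\qquad |q_k^{(i)}(a)|\le2\lambda^i\gamma_j\quad(a=0,1).
\end{equation}
Since $|g^{(i)}(a)|\le n^{2i}$, Leibniz's rule gives
\[
\nu^r|(gq_k)^{(r)}(a)|\le2\gamma_j(\nu n^2+\nu\lambda)^r\le2\cdot5^r\gamma_j .
\]
As $5<2\pi$, the series (\ref{ekEM}) divided by $\gamma_j$ is dominated by a fixed convergent series. Hence $|e_k|\le C\gamma_{2k+1}$.

Now fix $l$, take $k=m-l$, and let $n\to\infty$. Put $X=\nu n^2<4$. Then $\lambda$ is bounded, $\nu\lambda\to0$ and $\psi_k(\nu\lambda)\to1$. By (\ref{qbound}), $q_k(0)/\gamma_j\to-1$, and $\nu^iq_k^{(i)}(a)/\gamma_j\to0$ for $i\ge1$. By (\ref{gder}), for each fixed $i$,
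\[
\nu^ig^{(i)}(0)=\frac{(-X)^i}{i!}+o(1),\qquad \nu^ig^{(i)}(1)=o(1).
\]
All these limits are uniform in $\nu$. Dominated convergence in (\ref{ekEM}) gives
\begin{equation}\label{common}
\frac{e_{m-l}}{\gamma_{2(m-l)+1}}=\sum_{r\ge0}c_r\frac{(-X)^r}{r!}+o(1).
\end{equation}
The sum does not depend on $l$. By Lemma \ref{lemB}, the ratio of (\ref{common}) to its value for $l=0$ tends to $1$.

Finally,
\[
\frac{\gamma_{n-i-1}}{\gamma_{n-i}}=\frac{n-i}{(i+1)(2n-i-1)}
\]
is at most $1/(i+1)$, and it tends to $1/(2(i+1))$ for fixed $i$. So $\gamma_{2(m-l)+1}/\gamma_{2m+1}\le1/(2l)!$, which proves the first assertion. If $n$ is odd, then $2m+1=n$ and this ratio tends to $1/(4^l(2l)!)$. If $n$ is even, then $2m+1=n-1$ and it tends to $1/(4^l(2l+1)!)$. The coefficients $e_{m-l}/e_m$ have the same limits and are bounded by $10C/(2l)!$. The convergence of $B$ follows.
\end{proof}

\section{Radau and discrete Legendre polynomials}\label{polys}

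\subsection{Radau polynomials}

The polynomial (\ref{radau}) has $n$ simple zeros in $(0,1]$, the nodes of Radau quadrature. The expansion $P_k(1-2x)=\sum_j(-1)^j\binom kj\binom{k+j}jx^j$ and the parity of $P_k$ give
\begin{equation}\label{gder}
g^{(j)}(0)=(-1)^j\gamma_j,\qquad g^{(j)}(1)=(-1)^n\frac jn\,\gamma_j,\qquad 0\le\gamma_j\le\frac{n^{2j}}{j!},
\end{equation}
with $\gamma_j=0$ for $j>n$.

\subsection{Discrete Legendre polynomials}

Define
\[
L_k(x)=\sum_{j=0}^k(-1)^j\binom kj\binom{k+j}j\prod_{i=1}^j(x-i\nu)\prod_{i=j+1}^k(1-i\nu).
\]
This polynomial has exact degree $k$ in $x$, and
\begin{equation}\label{Lorth}
L_k(\nu)=\prod_{i=1}^k(1-i\nu),\qquad
\SI(L_kL_l)=\frac{\delta_{kl}}{2k+1}\prod_{i=1}^k(1-i^2\nu^2).
\end{equation}
To see the second formula, let $M=1/\nu$ be an integer larger than $k$ and $l$. Then $L_k(x)/L_k(\nu)$ is the Hahn polynomial $Q_k(x/\nu-1;0,0,M-1)$, and the formula is its orthogonality relation \cite[\S9.5]{KLS}. By (\ref{EM}) both sides are polynomials in $\nu$, so the formula holds for all $\nu$.

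\begin{thebibliography}{99}

\bibitem{BKC} {\sc A. Babbar, S. K. Kenettinkara, and P. Chandrashekar}, {\em Lax--Wendroff flux reconstruction method for hyperbolic conservation laws}, J. Comput. Phys., 467 (2022), 111423.

\bibitem{BTG} {\sc M. Bonafini, D. Torlo, and E. Gaburro}, {\em Stability analysis of Arbitrary-Lagrangian-Eulerian ADER-DG methods on classical and degenerate spacetime geometries}, preprint, 2026 (cited from memory).

\bibitem{CKQ} {\sc N. Chalmers, L. Krivodonova, and R. Qin}, {\em Relaxing the CFL number of the discontinuous Galerkin method}, SIAM J. Sci. Comput., 36 (2014), pp.~A2047--A2075.

\bibitem{CW} {\sc M. Charalambides and F. Waleffe}, {\em Spectrum of the Jacobi tau approximation for the second derivative operator}, SIAM J. Numer. Anal., 46 (2008), pp.~280--294.

\bibitem{DBTM} {\sc M. Dumbser, D. S. Balsara, E. F. Toro, and C.-D. Munz}, {\em A unified framework for the construction of one-step finite volume and discontinuous Galerkin schemes on unstructured meshes}, J. Comput. Phys., 227 (2008), pp.~8209--8253.

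\bibitem{DM} {\sc M. Dumbser and C.-D. Munz}, {\em Building blocks for arbitrary high order discontinuous Galerkin schemes}, J. Sci. Comput., 27 (2006), pp.~215--230.

\bibitem{GL} {\sc D. Gottlieb and L. Lustman}, {\em The spectrum of the Chebyshev collocation operator for the heat equation}, SIAM J. Numer. Anal., 20 (1983), pp.~909--921.

\bibitem{GR} {\sc P. T. Guthrey and J. A. Rossmanith}, {\em The regionally implicit discontinuous Galerkin method: Improving the stability of DG-FEM}, SIAM J. Numer. Anal., 57 (2019), pp.~1263--1288.

\bibitem{Huynh} {\sc H. T. Huynh}, {\em A flux reconstruction approach to high-order schemes including discontinuous Galerkin methods}, AIAA paper 2007-4079, 2007.

\bibitem{IS} {\sc A. Iserles and G. Strang}, {\em The optimal accuracy of difference schemes}, Trans. Amer. Math. Soc., 277 (1983), pp.~779--803.

\bibitem{KLS} {\sc R. Koekoek, P. A. Lesky, and R. F. Swarttouw}, {\em Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, Berlin, 2010.

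\bibitem{KQ} {\sc L. Krivodonova and R. Qin}, {\em An analysis of the spectrum of the discontinuous Galerkin method}, Appl. Numer. Math., 64 (2013), pp.~1--18.

\bibitem{Popov} {\sc I. S. Popov}, {\em Theory and internal structure of ADER-DG method for partial differential equations}, preprint, 2026 (cited from memory).

\bibitem{QDS} {\sc J. Qiu, M. Dumbser, and C.-W. Shu}, {\em The discontinuous Galerkin method with Lax--Wendroff type time discretizations}, Comput. Methods Appl. Mech. Engrg., 194 (2005), pp.~4528--4543.

\bibitem{SS} {\sc Z. Sun and C.-W. Shu}, {\em Stability analysis and error estimates of Lax--Wendroff discontinuous Galerkin methods for linear conservation laws}, ESAIM Math. Model. Numer. Anal., 51 (2017), pp.~1063--1087.

\bibitem{vL} {\sc B. van Leer}, {\em Towards the ultimate conservative difference scheme. IV. A new approach to numerical convection}, J. Comput. Phys., 23 (1977), pp.~276--299.

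\bibitem{XZSW} {\sc Y. Xu, Q. Zhang, C.-W. Shu, and H. Wang}, {\em The $L^2$-norm stability analysis of Runge--Kutta discontinuous Galerkin methods for linear hyperbolic equations}, SIAM J. Numer. Anal., 57 (2019), pp.~1574--1601.

\end{thebibliography}

\end{document}
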